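\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\GG}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Graphs of Finite Treewidth and\\ Their Invariant Tree Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\GG$ be a connected graph of treewidth less than $k$, and let a group $G$ act on it so that vertex stabilizers have finite orbits. This covers every action on a locally finite graph and every action with finite stabilizers. We construct a $G$-invariant tree decomposition with finite bags and adhesion $O(k^2)$ in which every bag consists of $O(k^2)$ vertices together with a possibly empty ring of width $O(k)$. The constants are absolute. Rings cannot be avoided, and the quadratic bound for the rest of a bag is optimal. This extends a theorem of Diekert and Wei{\ss}, which needs a locally finite graph with finitely many orbits and gives no bound in terms of $k$.

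As an application we determine all groups, finitely generated or not, which have a Cayley graph of finite treewidth.
\end{abstract}

\section{Introduction}

By the theorem of Muller and Schupp \cite{MS}, the finitely generated groups with a context-free word problem are the virtually free ones. Kuske and Lohrey \cite{KL} showed that they are also the groups with a locally finite Cayley graph of finite treewidth. Behind this lies a symmetrization problem. A tree decomposition need not respect any automorphism, whereas Bass-Serre theory \cite{Serre} requires a tree on which the group acts.

Diekert and Wei{\ss} solved this problem for a group $G$ acting with finitely many orbits on a connected, locally finite graph $\GG$ of finite treewidth. Their main theorem \cite[Thm.~5.9]{DW} concerns a class $\cG$ of groups closed under normal subgroups of finite index. If the vertex stabilizers belong to $\cG$, then $G$ acts with finite quotient and virtually $\cG$ stabilizers on a structure tree of $\GG$. This tree carries an invariant tree decomposition with finite bags, see also \cite{DW2}. The argument needs both finiteness assumptions, and it says nothing about the shape of the bags.

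Later work went in three directions. (1)~For infinite graphs there are invariant decompositions which separate ends \cite{DK,HLMR,CHM} or display a single thin end \cite{CLM}. Several of them need no finiteness assumption, but their bags may be infinite. (2)~For finite graphs of treewidth $k$, Lokshtanov, Pilipczuk, Pilipczuk and Saurabh \cite{LPPS} obtain decompositions of width $2^{O(k\log k)}$, which become invariant after splitting along cliques and fixing a root vertex. Elberfeld and Schweitzer \cite{ES} give a fully invariant decomposition along cliques, whose bags are not decomposed further. They point out that cycles rule out invariant decompositions of bounded width. (3)~DeVos and Mohar \cite{DM} proved that a finite connected vertex-transitive graph of treewidth less than $k$ is ring-like or has diameter $O(k^2)$. Grohe, Schweitzer and Wiebking \cite{GSW} describe the automorphism groups of finite minor-free graphs through edge-transitive graphs. Both papers continue work of Babai.

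We show that, for every number of orbits, rings are the only obstruction to bounded width. Let $\GG$ be a connected graph of treewidth less than $k$, of any cardinality and any degrees. Let $G$ act on $\GG$ such that each vertex stabilizer has finite orbits. Then $\GG$ has a $G$-invariant tree decomposition with finite bags and adhesion $O(k^2)$ in which every torso becomes a ring of width $O(k)$ once an invariant set of $O(k^2)$ vertices is removed. This is Theorem~\ref{thm:main}. As far as we know, it is new even for finite graphs and even with arbitrary functions of $k$ in place of these bounds. Corollary~\ref{cor:DW} recovers and extends the tree action of \cite{DW}. Example~\ref{ex:torus} shows that one has to remove $\Omega(k^2)$ vertices in general. Example~\ref{ex:farey} shows that the condition on the stabilizers cannot be dropped.

In Theorem~\ref{thm:cayley} we deduce which groups have a Cayley graph of finite treewidth when infinite generating sets are allowed. The answer depends on the uniform bounds.

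The paper is organized as follows. Section~\ref{sec:prel} collects notation and the known results we use.

Section~\ref{sec:rings} gives a criterion for a finite graph to be a ring. The idea of finding rings by uncrossing sets with small boundary is taken from \cite{DM}.

Section~\ref{sec:finite} treats actions all of whose orbits are finite. Its main result, and the main new ingredient of the paper, is an invariant separator theorem, Proposition~\ref{prop:sep}. One step uses the ball growing of Leighton and Rao \cite{LR}. The passage from separators to decompositions adapts the recursion of Robertson and Seymour \cite{RS}.

Section~\ref{sec:general} reduces arbitrary actions to this case. As in \cite{LPPS,ES}, we add edges and then split along cliques. To find the cliques we use the counting argument of Dunwoody and Kr\"on \cite{DK}, which also underlies the optimal cuts of \cite{DW}.

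Section~\ref{sec:cayley} contains the application to Cayley graphs.

\section{Preliminaries}\label{sec:prel}

\subsection{Preliminaries on graphs}

Graphs are simple and may be infinite. We identify a vertex set $X$ of $\GG$ with the induced subgraph $\GG[X]$, and connected sets are non-empty. Let $N(X)$ be the set of neighbors of $X$ outside $X$, and let $N[X]=X\cup N(X)$. We have
\begin{align*}
N(X\cap Y)&\sse (N(X)\cap Y)\cup(N(Y)\cap N[X]),\\
N(X\cup Y)&\sse (N(X)\sm Y)\cup(N(Y)\sm N[X]),\\
N(X\sm N[Y])&\sse (N(X)\sm Y)\cup(N(Y)\cap X).
\end{align*}
Adding these in pairs gives
\begin{align}
|N(X\cap Y)|+|N(X\cup Y)|&\le |N(X)|+|N(Y)|,\label{eq:sub}\\
|N(X\sm N[Y])|+|N(Y\sm N[X])|&\le |N(X)|+|N(Y)|,\label{eq:pos}\\
|N(X\cap Y)|+|N(X\sm N[Y])|&\le |N(X)|+2\,|N(Y)\cap N[X]|.\label{eq:half}
\end{align}
A component $C$ of $\GG-S$ is \emph{full} if $N(C)=S$. A clique $S$ is \emph{separating} if $\GG-S$ has at least two components.

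A \emph{tree decomposition} assigns a \emph{bag} $X_t\sse V(\GG)$ to each node $t$ of a tree $T$. Every vertex and every edge must lie in some bag, and the nodes whose bags contain a given vertex must form a subtree. The sets $X_s\cap X_t$ with $st\in E(T)$ are the \emph{adhesion sets}. The \emph{torso} at $t$ arises from $\GG[X_t]$ by turning the adhesion sets at $t$ into cliques. A \emph{$k$-decomposition} is a tree decomposition with bags of size at most $k$. It exists if and only if $\GG$ has treewidth less than $k$.

Besides Menger's theorem we use the following facts. For (F1)--(F3), which are standard (see \cite{Diestel}), fix a $k$-decomposition of $\GG$.
\begin{enumerate}[(F1)]
\item Two connected sets which meet no common bag are separated by an adhesion set disjoint from both. Finitely many connected sets which pairwise meet a common bag all meet one bag. Hence every clique lies in a bag, and gluing two graphs along a clique preserves treewidth less than $k$.
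\item For every finite set $U$ there is a bag $Z$ such that each component of $\GG-Z$ contains at most $|U|/2$ vertices of $U$.
\item Every finite set lies in a finite set $Y$ such that the neighborhood of each component of $\GG-Y$ lies in a bag. (Take the union of the bags of a finite subtree.)
\item A graph has treewidth less than $k$ if all its finite subgraphs do (Thomas, see \cite{KT}).
\item In any graph, given $u$, $v$ and $m$, there are only finitely many sets $S$ of size at most $m$ such that $u$ and $v$ lie in different full components of $\GG-S$ (Halin \cite[2.4]{Halin}).
\end{enumerate}

\subsection{Preliminaries on groups}

An action of $G$ on $\GG$ has \emph{finite suborbits} if every orbit of every stabilizer $G_v$ on $V(\GG)$ is finite. This is automatic if $\GG$ is connected and locally finite, and also if the groups $G_v$ are finite. It implies that the setwise stabilizer of a finite non-empty vertex set has finite orbits. So the orbits of $G$ are all finite or all infinite.

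A tree decomposition is \emph{$G$-invariant} if $G$ acts on $T$ without inverting an edge and $gX_t=X_{gt}$.

\begin{dfn}
Let $H$ act on a finite, possibly empty graph $\Delta$. We call $\Delta$ an \emph{$H$-ring of width $r$} if, for some $n\ge1$, there are an action of $H$ on $\Z/n\Z$ by maps $i\mapsto \pm i+a$ and vertex sets $Y_i$, $i\in\Z/n\Z$, such that:
\begin{enumerate}
\item $|Y_i|\le r$ and $hY_i=Y_{hi}$;
\item every vertex and every edge lies in some $Y_i$;
\item for every vertex $v$, the set $\{i\mid v\in Y_i\}$ is a cyclic interval.
\end{enumerate}
\end{dfn}

\section{Cells and rings}\label{sec:rings}

In this section all graphs and groups are finite.

\subsection{Weights and cell systems}

Let $K$ be a connected graph with vertex weights $w\ge0$, and write $w(X)=\sum_{v\in X}w(v)$. An edge $uv$ gets the \emph{length} $w(u)+w(v)$. Shortest paths in $K$ define a pseudometric $d=d_K$ with closed balls $B(v,r)=B_K(v,r)$. If $H$ acts on $K$ preserving $w$, we call $K$ \emph{$\kappa$-homogeneous} if for all $u,v$ there is an $h\in H$ with $d(hu,v)\le\kappa$.

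\begin{lemma}\label{lm:sweep}
Let $f:K\to\R$ be $1$-Lipschitz and $Z_t=\{v\mid |f(v)-t|\le w(v)\}$. Every component of $K-Z_t$ lies in $\{f<t\}$ or in $\{f>t\}$. If $Z_t\sse Y$ for all $t\in(a,b)$, then for some $t\in(a,b)$ the set $Z_t$ consists of at most $2w(Y)/(b-a)$ vertices, all of positive weight.
\end{lemma}

\begin{proof}
No edge $uv$ satisfies $f(u)<t-w(u)$ and $f(v)>t+w(v)$. Moreover $\int_a^b|Z_t|\,dt\le 2w(Y)$, and only finitely many $Z_t$ contain a vertex of weight $0$.
\end{proof}

We say that such a set $Z_t$ is obtained by \emph{sweeping} $f$ over $(a,b)$. It is invariant if $f$ and $w$ are.

\begin{dfn}
Let $H$ act on a connected graph $\Delta$, and let $K\sse\Delta$ be invariant and connected. A \emph{cell system for $K$ in $\Delta$} consists of sets $\es\ne I_y\sse A_y\sse V(\Delta)$, for $y\in K$, with the following properties. Neighborhoods are taken in $\Delta$.
\begin{enumerate}[(C1)]
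\item $A_{hy}=hA_y$ for $h\in H$.
\item $I_{y'}\sse A_y$ whenever $y$ and $y'$ are adjacent.
\item $I_y\sse X\sse A_y$ implies $|N(X)|\ge|N(A_y)|$.
\end{enumerate}
For $P\sse K$ we put $A(P)=\bigcup_{y\in P}A_y$ and $b(P)=|N(A(P))|$.
\end{dfn}

The point is that adding cells along a path never increases the boundary.

\begin{lemma}\label{lm:union}
Let $P\sse K$ be connected, $y\in P$, and $I_y\sse X\sse A(P)$. Then $|N(X)|\ge b(P)$. In particular, $b(Q)\ge b(P)$ for $\es\neq Q\sse P$.
\end{lemma}

\begin{proof}
List $P$ as $y=y_1,\dots,y_n$ such that every later vertex is adjacent to an earlier one. Let $X_0=X$ and $X_i=X_{i-1}\cup A_{y_i}$. By (C2) we have $I_{y_i}\sse X_{i-1}\cap A_{y_i}$. Hence (C3) and \eqref{eq:sub} give $|N(X_i)|\le|N(X_{i-1})|$. Finally $X_n=A(P)$.
\end{proof}

\subsection{The circle}

In this subsection we fix a cell system for $K$ in $\Delta$ and invariant weights on $K$. Distances are measured in $K$, and we assume:
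\begin{enumerate}[(R1)]
\item Edges have length at most $1$, and $K$ is $1$-homogeneous.
\item The diameter $D$ of $K$ is at least $10^4$.
\item If $d(y,y')>1$, then $N[A_y]\cap N[A_{y'}]=\es$.
\end{enumerate}

\begin{lemma}\label{lm:tripod}
Let $a,u_1,u_2,u_3\in K$ and $r\ge9$ with $|d(a,u_i)-r|\le1$ for all $i$. Then $d(u_i,u_j)\le11$ for some $i\ne j$.
\end{lemma}

\begin{proof}
Let $P=B(a,r-3)$ and $Y=A(P)$. By (R3), $A_{u_i}$ avoids $N[Y]$. Since $\Delta$ is connected, $b(P)\ge1$. Follow a shortest path from $u_i$ to $a$ up to its first vertex $v_i\in P$. This gives a path $Q_i\sse B(u_i,5)$. Some translate of $Q_i$ lies in $B(a,6)\sse P$, so $b(Q_i)\ge b(P)$.

Let $X_i=A(Q_i)$. We have $I_{v_i}\sse X_i\cap Y$ and $I_{u_i}\sse X_i\sm N[Y]$. By Lemma~\ref{lm:union}, both sets have at least $b(Q_i)$ neighbors. Now \eqref{eq:half} yields
\[|N(Y)\cap N[X_i]|\ge b(Q_i)/2\ge |N(Y)|/2>0.\]
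So the three sets $N[X_i]$ are not pairwise disjoint, and (R3) gives the claim.
\end{proof}

\begin{proposition}\label{prop:circle}
There are an isometric action of $H$ on the circle $\R/\Z$ and closed arcs $J_v$, $v\in K$, such that:
\begin{enumerate}
\item $J_{hv}=hJ_v$, and $J_v$ has length at most $w(v)$;
\item the arcs of adjacent vertices intersect;
\item some element of $H$ acts as a non-trivial rotation.
\end{enumerate}
\end{proposition}

\begin{proof}
For a function $f$ on $K$ let $\partial f(u,v)=f(v)-f(u)$ on oriented edges. Edge functions of this form are \emph{exact}. The group acts by $(hf)(v)=f(h^{-1}v)$, and likewise on edge functions. Note that $f$ and $hf$ have the same mean on every orbit. Put $\delta=23$.

\emph{A local coordinate.} Take a shortest path of length $D$. For $|s|\le D/2$ let $\gamma(s)$ be a vertex on it whose distance from the first vertex is within $1/2$ of $D/2+s$. Then $d(\gamma(s),\gamma(s'))$ is within $1$ of $|s-s'|$. Let
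\[a=\gamma(0),\qquad x=\gamma(150\delta),\qquad p(v)=d(a,v)-d(a,x).\]
For $u\in B(x,50\delta)$ the number $r=d(a,u)$ lies between $9$ and $D/2$. The vertex $\gamma(-r)$ has distance more than $11$ from both $u$ and $\gamma(r)$. Lemma~\ref{lm:tripod} gives $d(u,\gamma(r))\le 11$. Consequently
\begin{equation}\label{eq:line}
d(u,v)-\delta\le|p(u)-p(v)|\le d(u,v)\qquad\text{for }u,v\in B(x,50\delta).
\end{equation}
On $B(x,50\delta)$ let $\psi$ be the function $p/(2\delta)$ truncated to $[-\frac12,\frac12]$. Elsewhere let $\psi=\frac12$. Let $\omega$ equal $\partial\psi$ on the edges inside $B(x,50\delta)$ and $0$ on all other edges. By \eqref{eq:line}, $\omega$ vanishes on every edge whose ends have distance at least $2\delta$ from $x$. On all edges we have
\begin{equation}\label{eq:omega}
\omega\equiv\partial\psi \pmod 1,\qquad |\omega(u,v)|\le (w(u)+w(v))/(2\delta).
\end{equation}

\emph{Translates of $\omega$.} Call $h\in H$ \emph{short} if $d(x,hx)\le20\delta$. The short elements generate $H$. Indeed, by (R1) any path from $x$ to $hx$ can be followed by points of $Hx$ with consecutive distances at most $3$.

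Let $h$ be short, and consider $f_1=p-p(hx)$ and $f_2=hp$ on $B(x,30\delta)$. By \eqref{eq:line}, $|f_1(u)-f_1(v)|$ and $|f_2(u)-f_2(v)|$ differ by at most $\delta$. Taking $u=hx$ shows that $|f_1|$ and $|f_2|$ differ by at most $\delta$. So $f_1f_2\ne0$ on $\{|f_1|\ge2\delta\}$. Its sign $\eps_h$ is constant there: if it differed at $u$ and $v$, then $|f_1(u)-f_1(v)|$ and $|f_2(u)-f_2(v)|$ would differ by at least $2\min\{|f_1(u)|,|f_1(v)|\}-2\delta\ge2\delta$. Thus, on $B(x,30\delta)$,
\begin{equation}\label{eq:sign}
\eps_h\,h\psi=\begin{cases}\ \ \frac12&\text{where }p\ge p(hx)+2\delta,\\ -\frac12&\text{where }p\le p(hx)-2\delta.\end{cases}
\end{equation}
Let $\beta_h=\psi-\eps_hh\psi$ on $B(x,30\delta)$ and $\beta_h=0$ elsewhere. By \eqref{eq:line} and \eqref{eq:sign}, $\beta_h$ vanishes outside $B(x,23\delta)$. It follows that
\begin{equation}\label{eq:cohom}
\omega-\eps_hh\omega=\partial\beta_h .
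\end{equation}
This holds by definition inside $B(x,30\delta)$, and on the other edges all three terms vanish.

\emph{The function $\omega$ is not exact.} For $i=0,1,2$ choose $h_i$ such that $h_ix$ is within distance $1$ of $\gamma((150+9i)\delta)$. These elements are short, and $|p(h_ix)-9i\delta|\le2$. Two of them, $g=h_i$ and $h=h_j$ with $i<j$, have the same sign $\eps$. The function $\beta=\beta_h-\beta_g$ satisfies
\[\partial\beta=\eps(g\omega-h\omega),\qquad\text{and}\qquad\beta=\eps(g\psi-h\psi)\text{ on }B(x,30\delta).\]
Every vertex satisfies $p\ge p(gx)+2\delta$ or $p\le p(hx)-2\delta$. So \eqref{eq:sign} gives $0\le\beta\le1$. We have $\beta=1$ within distance $1$ of $\gamma((154+9i)\delta)$, and $\beta=0$ within distance $1$ of $a$. Hence the mean $\bar\beta$ of $\beta$ on $Hx$ satisfies $0<\bar\beta<1$.

Suppose $\omega=\partial f$. We may assume $f=\psi$ on the connected set $B(x,50\delta)$. Then $\eps(gf-hf)$ and $\beta$ have the same differential and agree at $x$. So they are equal, and $\bar\beta=0$, a contradiction.

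\emph{Averaging.} By \eqref{eq:cohom}, and since $\omega$ is not exact, there is a homomorphism $\chi:H\to\{\pm1\}$ extending the signs of the short elements such that $\chi(z)z\omega-\omega$ is exact for all $z\in H$. Let $\bar\omega$ be the average of the functions $\chi(z)z\omega$. Then $z\bar\omega=\chi(z)\bar\omega$, and $\bar\omega=\omega+\partial f$ for some $f$. Define $\varphi=\psi+f \bmod 1$. By \eqref{eq:omega} we have $\partial\varphi\equiv\bar\omega$. Therefore $\varphi(zv)=\chi(z)\varphi(v)+\alpha_z$ for constants $\alpha_z\in\R/\Z$. The maps $t\mapsto\chi(z)t+\alpha_z$ define the action.

Let $J_v$ be the arc with center $\varphi(v)$ and radius $w(v)/(2\delta)$. The bound in \eqref{eq:omega} holds for $\bar\omega$ too, so the first two assertions follow. Finally, $\eps(gf-hf)$ has differential $-\partial\beta$ and mean $0$ on $Hx$, so it equals $\bar\beta-\beta$. Thus $\eps(g\varphi-h\varphi)(x)\equiv\bar\beta\not\equiv0$. Hence $g$ and $h$ act as different isometries with the same orientation, and $gh^{-1}$ is a non-trivial rotation.
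\end{proof}

\section{Actions with finite orbits}\label{sec:finite}

\subsection{Invariant separators}

The next result is an invariant version of (F2).

\begin{proposition}\label{prop:sep}
There is an absolute constant $c_1\ge1$ with the following property. Let $H$ act with finite orbits on a graph $\GG$ of treewidth less than $k$, and let $U\ne\es$ be a finite invariant vertex set. Then there are finite invariant sets $W_0\sse W$ such that:
\begin{enumerate}
\item $|W_0|\le c_1k^2$, and $W\sm W_0$ is an $H$-ring of width $c_1k$, with sets $Y_i$;
\item every component $C$ of $\GG-W$ satisfies $|C\cap U|\le\frac23|U|$ and $N(C)\sse W_0\cup Y_i$ for some $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $Z$ by (F2). We use the treewidth only through $Z$, and we will find $W$ inside $HZ$. Hence we may assume that $\GG$ is finite. Indeed, contract each component of $\GG-(U\cup HZ)$ to a vertex, and identify the new vertices with equal neighborhoods. The result is a finite graph with an $H$-action in which $Z$ keeps its property, and a solution $W\sse HZ$ for it is a solution for $\GG$. Replacing $H$ by its image, we may assume that $H$ is finite as well.

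Let $w(v)=|Z\cap Hv|/|Hv|$. This is the probability that $v\in hZ$ for a uniformly random $h\in H$. The total weight is at most $k$, and an orbit which meets $Z$ has weight at least $1$. Put
\[\sigma=\frac1{4\cdot10^4},\qquad s_i=\frac{\sigma}{100}\Bigl(\frac45\Bigr)^i,\qquad M_i=\frac{k}{2^{i}},\qquad \eta=\frac1{c_0k},\qquad\kappa=4n^2\eta,\]
where $n$ is least with $M_n<\sigma/16$. For $i<n$ we have $s_i\ge s_0\sigma/(16k)$ and $s_i^2/M_i\ge s_0^2/k$. Also $n^3/k$ is bounded. So for a large absolute constant $c_0$,
\begin{equation}\label{eq:const}
\eta\le s_i/8,\qquad \eta\le s_i^2/(128M_i)\quad(0\le i<n),\qquad n\kappa\le\sigma/10 .
\end{equation}

We delete invariant sets of vertices of positive weight, one after another, and let $W_0$ be their union. A component of the remaining graph is \emph{big} if it contains more than $\frac23|U|$ vertices of $U$. There is at most one, so it is invariant. If at some moment there is none, we stop with $W=W_0$ and the empty ring. We therefore assume that a big component always exists. The size of $W_0$ is bounded in Step~4.

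\medskip\noindent\emph{Step 1: Heavy vertices.}
Delete the at most $k/\eta$ vertices of weight greater than $\eta$. Let $K_0$ be the big component. From now on edges have length at most $2\eta$.

We claim that $K_0$ and every later big component $K$ has diameter at least $1/4$. Fix $x\in U\cap K$. For every $h$, at most three quarters of $U\cap K$ are connected to $x$ in $\GG-hZ$. So there is a $y\in U\cap K$ such that, with probability at least $1/4$, the set $hZ$ meets all paths from $x$ to $y$. Each such path has weight at least $1/4>\eta$. Hence it has an edge, and its length is at least its weight.

\medskip\noindent\emph{Step 2: By deleting at most $4k/(n\eta)$ vertices we can make the big component $\kappa$-homogeneous.}

Let $\lambda=n\eta$. The current big component $K$ meets $Z$, so it contains an orbit $O$ of weight at least $1$. Let $f=d_K(O,\cdot)$ and $m_l=w(\{f\le2l\lambda\})$. As $1\le m_l\le k<2^n$, there is an $l<n$ with $m_{l+1}\le2m_l$. Sweep $f$ over $(2l\lambda,(2l+1)\lambda)$, and delete the resulting set $Z_t$. It has at most $2m_{l+1}/\lambda\le4m_l/\lambda$ vertices.

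If the new big component lies in $\{f>t\}$, its weight has dropped by at least $m_l\ge1$, and we repeat. Eventually the new big component $K'$ lies in $\{f<t\}$. The numbers $m_l$ used up to then are weights of disjoint sets, so we have deleted at most $4k/\lambda$ vertices. Every $v\in K'$ satisfies $f(v)+w(v)<t$, and so do all vertices on a shortest path in $K$ from $v$ to $O$. This path therefore lies in $K'$. Thus $K'$ is $2t$-homogeneous, and $2t\le4n\lambda=\kappa$.

\medskip\noindent\emph{Step 3: Let $s=s_i$ and $M=M_i$ with $i<n$. Suppose that all balls of radius $s$ in the big component $K$ have weight at most $M$. After deleting at most $512kM/s^2$ vertices, the new big component has a cell system in $K$ with $N[A_y]\sse B_K(y,s)$.}

In this step, balls and neighborhoods are taken in $K$. For $y\in K$ and $0\le t\le s/4$ let
\[\Phi_y(t)=\min\{\,|N(X)| \mid B(y,t)\sse X\sse B(y,s-t)\,\}.\]
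This integer is non-decreasing in $t$. It is positive because $K$ has diameter more than $2s$. Sweeping $d(y,\cdot)$ over $(3s/8,5s/8)$ shows $\Phi_y(s/4)\le L=\lfloor8M/s\rfloor$. For $0\le j\le L$ let
\[\tau_j(y)=\sup\{t\mid\Phi_y(t)\le j\},\qquad\text{where }\sup\es=0.\]
The functions $\tau_j$ are invariant. They are $1$-Lipschitz, because $\Phi_{y'}(t-e)\le\Phi_y(t)$ whenever $e=d(y,y')\le t$.

Let $\mu_j$ be a median of $\tau_j$ on $U\cap K$. Then $\mu_0=0$ and $\mu_L=s/4$. So for some $j$ we have $\mu_j-\mu_{j-1}\ge\rho=s^2/(32M)$. Put $t=\mu_{j-1}+\rho/4$ and $t'=\mu_j-\rho/4$. By \eqref{eq:const}, $t'-t\ge\rho/2\ge2\eta$. Sweep $\tau_{j-1}$ over $(\mu_{j-1},t)$ and $\tau_j$ over $(t',\mu_j)$, and delete both sets. These are at most $16k/\rho=512kM/s^2$ vertices.

By the choice of the medians, every $y$ in the new big component satisfies $\tau_{j-1}(y)<t$ and $\tau_j(y)>t'$. This means $\Phi_y(t)=\Phi_y(t')=j$. Let $I_y=B(y,t)$. Let $A_y$ be the smallest set attaining $\Phi_y(t')$, which is unique by \eqref{eq:sub}. Uniqueness gives (C1). The inequality $t'-t\ge2\eta$ gives (C2) and $N[A_y]\sse B(y,s)$. Finally, (C3) follows from $\Phi_y(t)=j=|N(A_y)|$.

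\medskip\noindent\emph{Step 4: Iteration.}
Deleting vertices increases distances, so the cells of Step~3 need not satisfy (R3). We show that each failure halves the weight of the balls. Let $R_0=\sigma/2$ and $R_{i+1}=R_i-2s_i-\kappa$. Since $\sum_i 2s_i=\sigma/10$, we get $R_i\ge\sigma/4\ge s_i$ for $i\le n$. We maintain the following condition, which is trivial for $i=0$:
\begin{equation}\label{eq:balls}
\text{every ball of radius $R_i$ in the big component $K_i$ has weight at most $M_i$.}
\end{equation}
Given $K_i$ with $i<n$, apply Step~3 and then Step~2. The resulting big component $K_{i+1}$ is $\kappa$-homogeneous and has a cell system in $K_i$. We stop if all $y,y'\in K_{i+1}$ with $d_{K_i}(y,y')\le2s_i$ satisfy $d_{K_{i+1}}(y,y')\le\sigma$.

Otherwise take a pair $y,y'$ violating this. The balls of radius $R_i-2s_i$ around $y$ and $y'$ in $K_{i+1}$ are disjoint, and both lie in $B_{K_i}(y,R_i)$. One of them has weight at most $M_{i+1}$. Every ball of radius $R_{i+1}$ in $K_{i+1}$ lies in a translate of that one. This proves \eqref{eq:balls} for $i+1$.

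By Step~1, a ball of radius $\sigma/4$ contains a path of length at least $\sigma/4-2\eta\ge\sigma/8$. Its weight is therefore at least $\sigma/16>M_n$. So \eqref{eq:balls} cannot hold for $i=n$, and we stop in some round $i<n$. At every moment,
\[|W_0|\le\frac k\eta+n\cdot\frac{4k}{n\eta}+\frac{512k^2}{s_0^2}\sum_{l\ge0}\Bigl(\frac{25}{32}\Bigr)^l=O(k^2).\]

\medskip\noindent\emph{Step 5: The ring.}
When we stop, $K=K_{i+1}$ and $\Delta=K_i$ satisfy (R1)--(R3) for the weights $w/\sigma$. Proposition~\ref{prop:circle} gives arcs $J_v$, $v\in K$, of total length at most $k/\sigma$. Choose a point of $\R/\Z$ which lies in at most $k/\sigma$ arcs and is not an endpoint of any arc. All points of its orbit $P$ have these two properties. The set $P$ cuts the circle into at least two closed segments $\Sigma_l$, numbered cyclically. Let
\[W=W_0\cup\{v\in K\mid J_v\cap P\ne\es\},\qquad Y_l=\{v\in W\sm W_0\mid J_v\cap\Sigma_l\ne\es\}.\]
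The new vertices have positive weight, so $W\sse HZ$. The arc of a vertex in $Y_l$ contains an endpoint of $\Sigma_l$, so $|Y_l|\le2k/\sigma$. As arcs of adjacent vertices intersect, $W\sm W_0$ is an $H$-ring.

Let $C$ be a component of $\GG-W$. If $C\not\sse K$, then $C$ is not big and $N(C)\sse W_0$. If $C\sse K$, then the union of its arcs is connected and avoids $P$. It lies in the interior of one $\Sigma_l$, so $N(C)\sse W_0\cup Y_l$. A non-trivial rotation moves $\Sigma_l$ to another segment. Hence $C$ is not invariant, and so it is not big.
\end{proof}

\subsection{Good decompositions}

From now on $k\ge1$ is fixed and $c=9c_1$.

\begin{dfn}
A $G$-invariant tree decomposition is \emph{good} if the following holds.
\begin{enumerate}[(G1)]
\item Every node stabilizer $G_t$ contains the pointwise stabilizer of a finite vertex set.
\item Bags are finite and non-empty, and adhesion sets have at most $ck^2$ vertices.
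\item Removing a suitable $G_t$-invariant set of at most $ck^2$ vertices from the torso at $t$ leaves a $G_t$-ring of width $ck$.
\end{enumerate}
\end{dfn}

\begin{proposition}\label{prop:finite}
If $H$ acts with finite orbits on a connected graph $\GG$ of treewidth less than $k$, then $\GG$ has a good decomposition.
\end{proposition}

\begin{proof}
Since $\GG$ may be infinite, we need a device to reach every vertex. Fix a rooted $k$-decomposition. For a connected set $C$, consider the node closest to the root whose bag meets $C$. Let $\operatorname{depth}(C)$ be its distance from the root, and let $\operatorname{top}(C)$ be the part of $C$ in its bag. Passing to a connected subset never decreases the depth, and it increases the depth if the subset avoids $\operatorname{top}(C)$. If $N(C)$ is finite, then $C$ is determined by $N(C)$ and one vertex, so it has finitely many translates. In this case
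\[F(C)=\bigcup_{h\in H}h^{-1}\operatorname{top}(hC)\]
is finite, $\operatorname{top}(C)\sse F(C)\sse C$, and $F(hC)=hF(C)$.

Let $b=2c_1k^2$. We build a rooted tree level by level. Its nodes are pairs $(C,F)$, where $C$ is connected, $|N(C)|\le4b$, and $F\sse C$ is finite and non-empty. The root is $(V(\GG),F(V(\GG)))$. Given a node, put $S=N(C)$. Apply Proposition~\ref{prop:sep} to the stabilizer of the node acting on $\GG[C\cup S]$, with
\[U=S\ \text{ if }|S|>3b,\qquad\qquad U=F\ \text{ otherwise.}\]
We do this for one node of each orbit and translate the result. The bag of the node is $S\cup W$. For each component $D$ of $C\sm W$ it has the child $(D,F\cap D)$, or the child $(D,F(D))$ if $F\cap D=\es$.

Such a $D$ lies in a component $D'$ of $\GG[C\cup S]-W$, and $N(D)\sse N(D')\cup(S\cap D')$. If $|S|>3b$, then $|N(D)|\le b+\frac23|S|<|S|$. Otherwise $|N(D)|\le4b$ and $|F\cap D|<|F|$. So the children are admissible nodes. On an infinite branch the second case occurs infinitely often. Hence $F$ is used up infinitely often, and the depth tends to infinity.

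It follows that for each vertex $v$ there is a last node $(C,F)$ with $v\in C$. The bags containing $v$ belong to this node and to those of its descendants $(D,F')$ with $v\in N(D)$. These nodes form a subtree. For an edge $uv$, the two last nodes lie on one branch, and the bag of the later one contains $u$ and $v$. So we have an $H$-invariant tree decomposition, whose adhesion sets are the sets $N(C)$. Conditions (G1) and (G2) are now clear. For (G3) remove $S\cup W_0$, which has at most $4b+c_1k^2=ck^2$ vertices. Every adhesion set at the node lies in some $S\cup W_0\cup Y_i$. So the sets $Y_i\sm S$ make the rest of the torso a ring.
\end{proof}

\section{Actions with finite suborbits}\label{sec:general}

In this section $\GG=(V,E)$ is connected and has treewidth less than $k$, and $G$ acts on it with finite suborbits.

\subsection{Saturated graphs}

We call $\GG$ \emph{$G$-saturated} if adding any non-empty $G$-invariant set of new edges raises the treewidth to at least $k$. By (F4) and Zorn's lemma, $\GG$ is a spanning subgraph of a $G$-saturated graph.

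Let $S$ and $S'$ be finite vertex sets. We say that $S'$ \emph{crosses} $S$ if $S'$ meets two components of $\GG-S$. A component $C$ of $\GG-S$ \emph{anchors} $S$ if every $k$-decomposition of $\GG$ has a bag which is joined to $S$ by $|S|$ disjoint paths in $\GG[C\cup S]$.

\begin{lemma}\label{lm:clique}
Let $\GG$ be $G$-saturated. If two components of $\GG-S$ anchor $S$ and no translate of $S$ crosses $S$, then $S$ is a separating clique.
\end{lemma}

\begin{proof}
Let $\GG'$ arise by turning $S$ into a clique, and let $C_1,C_2$ anchor $S$. Take a $k$-decomposition of $\GG$. Contract each of the $|S|$ paths in $C_i\cup S$ onto its vertex in $S$, and delete the rest of $C_i$. This gives a $k$-decomposition of $\GG-C_i$ with $S$ inside a bag. So $\GG'-C_1$ and $\GG'[C_1\cup S]\sse\GG'-C_2$ have treewidth less than $k$. By (F1), so does $\GG'$.

For a translate $S'$ of $S$, the graphs $\GG'-S'$ and $\GG-S'$ have the same components. Two of them still anchor $S'$, because a $k$-decomposition of $\GG'$ is also one of $\GG$. Hence we can complete any finite number of translates, and by (F4) all of them, keeping the treewidth below $k$. By saturation no edge is new.
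\end{proof}

\begin{proposition}\label{prop:atoms}
If $\GG$ is $G$-saturated and has no separating clique, then the orbits of $G$ are finite.
\end{proposition}

\begin{proof}
Assume that the orbits are infinite. We will find a set $S$ as in Lemma~\ref{lm:clique}, which is a contradiction. We begin with two observations.

(a) \emph{Deleting a finite set leaves finitely many components.} Otherwise infinitely many components have the same neighborhood $S$. By (F1), two vertices joined by infinitely many internally disjoint paths share a bag in every $k$-decomposition. By saturation all such pairs are adjacent. So $S$ would be a separating clique.

(b) \emph{An infinite component $C$ of $\GG-S$ anchors $S$, unless some $Q\sse C\cup S$ with $|Q|<|S|$ separates an infinite subset of $C$ from $S$.} Given a $k$-decomposition, choose $Y\supseteq S$ by (F3). By (a), some infinite component $D$ of $\GG-Y$ lies in $C$. The set $N(D)$ lies in a bag, and every path from $D$ to $S$ contains a path from $N(D)$ to $S$ inside $C\cup S$. Now apply Menger's theorem.

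\medskip\noindent\emph{Case 1: Deleting some finite set leaves two infinite components.}
Here we follow \cite{DK}. Let $\cS$ be the family of such sets of minimum size $m$. For $S\in\cS$, minimality and (b) show that every infinite component of $\GG-S$ is full and anchors $S$.

Let $S,S'\in\cS$. If $S'$ crosses $S$, then every full component $C'$ of $\GG-S'$ meets $S$, since otherwise $C'\cup(S'\sm S)$ is connected in $\GG-S$. So crossing is symmetric on $\cS$. By (F5), the number $\nu(S)$ of members of $\cS$ crossing $S$ is finite. It suffices to show that two sets $S,S'$ minimizing $\nu$ do not cross. Suppose they do.

Join an infinite component of $\GG-S$ to one of $\GG-S'$ if their intersection is infinite. By (a), this bipartite graph has no isolated vertex. Each side has at least two vertices, so there are two disjoint edges $C_1C_1'$ and $C_2C_2'$. The set
\[S_i=(S\cap C_i')\cup(S'\cap C_i)\cup(S\cap S')\]
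contains $N(C_i\cap C_i')$, so it separates $C_1\cap C_1'$ from $C_2\cap C_2'$. Since $|S_1|+|S_2|\le2m$, equality holds. Thus $S_1,S_2\in\cS$ and $S'\sse S\cup C_1\cup C_2$. Now let $X\in\cS$.

First suppose that $X$ does not cross $S$. Then $X$ avoids some $C_i$. The connected set $C_i\cup(S\sm X)$ contains $S_i\sm X$, so $X$ crosses at most one of $S_1,S_2$. The same holds if $X$ does not cross $S'$.

Next suppose that $X$ crosses neither $S$ nor $S'$. We claim that it crosses neither $S_1$ nor $S_2$. Otherwise $S$ and $S'$ meet different components $D$ and $D'$ of $\GG-X$, with $S\sse D\cup X$ and $S'\sse D'\cup X$. The set $X\sm S$ is connected in $\GG-S$ through a full component of $\GG-X$ other than $D$. As $S'$ crosses $S$, the set $D'$ has no neighbor in $X\sm S$. So $D'$ is a component of $\GG-S$. It meets $S'$, hence it is $C_1$ or $C_2$. But then $S=N(D')\sse X$, although $S$ meets $D$. This proves the claim.

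Finally, $X=S$ crosses $S'$ but neither $S_1$ nor $S_2$. Altogether we obtain $\nu(S_1)+\nu(S_2)<\nu(S)+\nu(S')$, contradicting minimality.

\medskip\noindent\emph{Case 2: Deleting any finite set leaves exactly one infinite component.}
Invariant separations of such graphs are studied in \cite{CLM}. We need anchored ones, so we argue directly. For a finite set $F$, (F3) and (a) give a cofinite set $D$ which avoids $F$ and has at most $k$ neighbors. Every vertex of infinite degree in $F$ lies in $N(D)$. So there are at most $k$ vertices of infinite degree. As the orbits are infinite, there are none. Applying the same argument to $N[F]$ shows that $F$ lies in a finite set $V\sm N[D]$ with at most $k$ neighbors. Hence
\[m=\max_{F\text{ finite}}\ \min\{\,|N(A)|\mid A\supseteq F\text{ finite}\,\}\]
exists. Let the maximum be attained at a connected set $F_0$. Call $A$ \emph{narrow} if it is finite and connected, contains $F_0$, and has exactly $m$ neighbors. Every finite set lies in a narrow set. If $A$ is narrow, then fewer than $m$ vertices outside $A$ cannot separate $A$ from an infinite set. So the infinite component $C_A$ of $\GG-N(A)$ is full, and it anchors $N(A)$ by (b).

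Choose narrow sets $A_0\sse A_1\sse\cdots$ such that $A_{i+1}\sm A_i$ contains a connected set $L_i\supseteq N(A_i)$. This is possible because $C_{A_i}$ is full. Put $F=A_{k+1}$. We claim that every narrow set $A\supseteq F$ anchors $N(A)$. By Menger's theorem and the choice of $F_0$, there are $m$ disjoint paths from $N(A_0)$ to $N(A)$ in $N[A]\sm A_0$. Each of them meets all the disjoint connected sets $L_0,\dots,L_k$. So no two of the paths are separated by $k$ vertices. By (F1), some bag meets all of them, and the claim follows.

Next, some $N(A_i)$ with $i>k$ avoids $GF$. Indeed, by (F5) and local finiteness, each vertex lies in only finitely many sets of size $m$ with two full components. So the sets $N(A_i)$ which meet $GF$ belong to finitely many orbits. But $|V\sm C_{A_i}|$ depends only on the orbit of $N(A_i)$, and it tends to infinity.

Let $A$ be a narrow set of minimum size with $F\sse A$ and $N(A)\cap GF=\es$. Passing to a component, we see:
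\begin{equation}\label{eq:min}
|X|\ge|A|\text{ if $X$ contains a translate of $F$, $|N(X)|\le m$, and $N(X)\cap GF=\es$.}
\end{equation}
Let $g\in G$. Each translate of $F$ lies in $A$ or avoids $N[A]$, and similarly for $gA$. If $A\cap gA$ contains $F$ or $gF$, then \eqref{eq:sub} gives $|N(A\cap gA)|\le m$, and \eqref{eq:min} gives $gA=A$. Otherwise $F\sse A\sm N[gA]$ and $gF\sse gA\sm N[A]$. By \eqref{eq:pos}, both sets have exactly $m$ neighbors, and by \eqref{eq:min} the set $gA$ avoids $N[A]$. Then $N(gA)\sm N(A)$ is connected in $\GG-N(A)$ through $gA$. So no translate of $S=N(A)$ crosses $S$, and both $A$ and $C_A$ anchor $S$.
\end{proof}

\subsection{Splitting along cliques}

We use the following theorem of Dunwoody \cite[Thm.~2.1]{Dun}. Let $\cE$ be a partially ordered set with finite intervals and an order-reversing involution $e\mapsto\bar e$. Suppose that for all $e,f$ the element $e$ is comparable with $f$ or $\bar f$, and that never both $e\le f$ and $e\le\bar f$. Then $\cE$ is, in a canonical way, the set of oriented edges of a tree, and $e\le f$ if and only if some reduced path begins with $e$ and ends with $f$.

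\begin{lemma}\label{lm:split}
Let $q$ be the least size of a separating clique of $\GG$. Then $\GG$ has a $G$-invariant tree decomposition with (G1) whose adhesion sets are cliques of size $q$, and whose bags are connected and have no separating clique of size at most $q$. If $\GG$ is $G$-saturated, then each $\GG[X_t]$ is $G_t$-saturated.
\end{lemma}

\begin{proof}
Let $S$ range over the separating cliques of size $q$, and $C$ over the components of $\GG-S$. All these components are full by minimality. Let $\cE$ consist of the pairs $(N[C],V\sm C)$ and their reverses, with $(A,B)\le(A',B')$ if $A\sse A'$ and $B\supseteq B'$.

We check Dunwoody's conditions. Pairs belonging to the same $S$ are comparable up to reversal. For cliques $S\ne S'$, the set $S'$ meets exactly one component $D$ of $\GG-S$, and $S$ meets exactly one component $D'$ of $\GG-S'$. The other components of $\GG-S$ avoid $S'$ and have a neighbor in $S\sm S'$, so they lie in $D'$. Together with the symmetric statement this gives $(V\sm D,N[D])\le(N[D'],V\sm D')$. Up to reversal, every pair belonging to $S$ is below the left side, and every pair belonging to $S'$ is above the right side. No pair $(A,B)$ is below both $f$ and $\bar f$, since $A\not\sse B$. Finally, (F5) gives:
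\begin{equation}\label{eq:fin}
\text{for all $u,v$, only finitely many $(A,B)\in\cE$ satisfy $u\notin B$ and $v\notin A$.}
\end{equation}
So intervals are finite, and we obtain a tree $T$ on which $G$ acts.

Let $X_t$ be the intersection of the sets $B$ over all edges $(A,B)$ pointing towards $t$. The nodes whose bags contain a given vertex form a connected set, and the adhesion set of $(A,B)$ is $A\cap B$. Let $Q$ be a vertex or an edge of $\GG$. If $Q\not\sse X_t$, then some edge $(A,B)$ leaving $t$ has $Q\not\sse A$, and hence $Q\sse B$. Following such edges gives an increasing chain. It is finite by \eqref{eq:fin}, so $Q$ lies in a bag. Subdivide each edge by a node carrying its adhesion set; this removes inversions. The pointwise stabilizer of $S$ and one vertex of $C$ fixes the edge $(N[C],V\sm C)$, which gives (G1).

Since adhesion sets are cliques, a path between vertices of $X_t$ can be shortened to a path on a subset of its vertices inside $X_t$. So $X_t$ is connected, and a separating clique of $\GG[X_t]$ separates two vertices of $X_t$ in $\GG$. Its size exceeds $q$, because $X_t$ lies on one side of every pair in $\cE$.

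Suppose we can add a $G_t$-invariant set of edges to $\GG[X_t]$ and keep its treewidth below $k$. A new edge lies in no adhesion set, hence in no other bag. By (F1) and (F4), adding all $G$-translates of these edges keeps the treewidth of $\GG$ below $k$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lm:glue}
In the situation of Lemma~\ref{lm:split}, suppose that each $\GG[X_t]$ has a good decomposition for $G_t$. Then $\GG$ has a good decomposition for $G$.
\end{lemma}

\begin{proof}
Choose a good decomposition, with tree $T_t$, for one node $t$ of each orbit, and translate. Then $G$ acts on the disjoint union of the trees $T_t$, and (G1) holds for this action. Let $e=st$ be an edge of $T$ with adhesion set $S$. The group $G_e$ stabilizes $S$. So it has finite orbits on $V$, and by (G1) also on $T_t$. The nodes of $T_t$ whose bags contain the clique $S$ form a non-empty $G_e$-invariant subtree. A group acting on a tree with a finite orbit and without inversions fixes a node. Pick such a node in this subtree, do the same in $T_s$, and join the two nodes. Do this for one edge of each orbit and translate. The result is a $G$-invariant tree decomposition of $\GG$. The new adhesion sets are cliques. They have at most $k$ vertices and change no torso.
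\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $\GG$ be a connected graph of treewidth less than $k$, and let $G$ act on $\GG$ with finite suborbits. Then $\GG$ has a $G$-invariant tree decomposition such that:
\begin{enumerate}
\item All bags are finite and non-empty. The stabilizer of every node and every edge of the tree is commensurable with every $G_v$.
\item Every adhesion set has at most $ck^2$ vertices.
\item For every node $t$, removing a suitable $G_t$-invariant set of at most $ck^2$ vertices from the torso at $t$ leaves a possibly empty $G_t$-ring of width $ck$.
\end{enumerate}
In particular, this holds for every connected, locally finite graph $\GG$ of treewidth less than $k$ with $G=\mathrm{Aut}(\GG)$.
\end{theorem}

\begin{proof}
A good decomposition stays good when an invariant set of edges of the graph is deleted. So we may assume that $\GG$ is $G$-saturated. Let $q\le k$ be the least size of a separating clique, and let $q=k+1$ if there is none. We find a good decomposition by downward induction on $q$. For $q=k+1$ use Propositions~\ref{prop:atoms} and~\ref{prop:finite}. Otherwise apply Lemma~\ref{lm:split}, then the induction hypothesis to every bag, and then Lemma~\ref{lm:glue}.

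The group $G_t$ stabilizes a finite non-empty set, so $G_t\cap G_v$ has finite index in $G_t$. By (G1) it has finite index in $G_v$. An edge stabilizer is the intersection of two node stabilizers.
\end{proof}

\begin{corollary}\label{cor:DW}
Let $\cG$ be a class of groups closed under normal subgroups of finite index. Let $G$ act with finite suborbits on a connected graph $\GG$ of finite treewidth, and let $G_v\in\cG$ for some vertex $v$. Then $G$ acts on a tree with virtually $\cG$ vertex and edge stabilizers. If $G\backslash\GG$ is finite, then the tree can be chosen with finite quotient.
\end{corollary}

\begin{proof}
Let $T$ be the tree of Theorem~\ref{thm:main}. A subgroup commensurable with $G_v$ contains, with finite index, a normal subgroup of finite index of $G_v$. This gives the first claim. Now let $G\backslash\GG$ be finite, and let $\Lambda$ be a finite subgraph with $G\Lambda=\GG$. The set $\Sigma=\{g\mid g\Lambda\cap\Lambda\ne\es\}$ generates $G$ and is a finite union of cosets $gG_u$. So for a node $t$ the set $\Sigma t$ is finite. Let $T_0$ be a finite subtree containing it. Then $T_0$ meets $gT_0$ for all $g\in\Sigma$, so $GT_0$ is a tree with finite quotient.
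\end{proof}

\begin{example}\label{ex:torus}
Let a finite group act vertex-transitively on a connected graph. In any invariant tree decomposition it fixes a node with a non-empty bag, and this bag contains all vertices. So long cycles show that rings are needed.

Now let $\GG$ be the $m\times m$ torus grid with $m\ge3$ odd. Its treewidth is less than $k=2m+1$. Let $G$ be generated by the translations and a quarter turn $r$. An invariant vertex set is empty or has $m^2$ elements. Moreover, translations act trivially in every action on $\Z/n\Z$ by maps $i\mapsto\pm i+a$. Indeed, both they and $r^2$ are squares, so they act as commuting rotations, while $r^2$ inverts them and their order is odd. Hence in a ring structure on $\GG$ some $Y_i$ has $m^2=(k-1)^2/4$ elements. So the bound $ck^2$ in the third assertion of Theorem~\ref{thm:main} cannot be replaced by $o(k^2)$, even if rings of width $o(k^2)$ are allowed.
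\end{example}

\begin{example}\label{ex:farey}
The commutator subgroup of $\mathrm{PSL}_2(\Z)$ is a free group $F(a,b)$. It acts vertex-transitively on the Farey graph, with finite quotient and vertex stabilizer $\langle[a,b]\rangle$. Let $G$ be the amalgam of two copies of $F(a,b)$ over $\langle[a,b]\rangle$, which is the surface group of genus two. Take one Farey graph for each vertex of the Bass-Serre tree, and identify a pair of vertices for each edge. The resulting connected graph has treewidth $2$, and $G$ acts on it with finite quotient and cyclic stabilizers.

However, $G$ acts on no tree with virtually cyclic stabilizers. It is torsion-free, not cyclic, and freely indecomposable, so in a minimal subtree all stabilizers would be infinite cyclic. They would be pairwise commensurable, but $G$ commensurates no infinite cyclic subgroup. Thus Corollary~\ref{cor:DW} and Theorem~\ref{thm:main} fail without the assumption of finite suborbits.
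\end{example}

\section{Cayley graphs of finite treewidth}\label{sec:cayley}

In this section generating sets may be infinite. The free product of all finite cyclic groups has a Cayley graph of treewidth $2$, so we leave the class of virtually free groups.

\begin{theorem}\label{thm:cayley}
For an arbitrary group $G$, the following conditions are equivalent.
\begin{enumerate}
\item $G$ has a Cayley graph of finite treewidth.
\item $G$ acts on a connected graph of finite treewidth with vertex stabilizers of bounded finite order.
\item For some $n$, the group $G$ is the fundamental group of a graph of finite groups in which every edge group has order at most $n$, and every vertex group has a normal subgroup of order at most $n$ with cyclic or dihedral quotient.
\end{enumerate}
In particular, a torsion-free group has a Cayley graph of finite treewidth if and only if it is free.
\end{theorem}

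\begin{proof}
The implication $1\Rightarrow2$ is trivial.

$2\Rightarrow3$: Let the stabilizers have order at most $m$, and apply Theorem~\ref{thm:main}. A subgroup stabilizing a set of $r\ge1$ vertices has order at most $mr$. Adhesion sets are non-empty because the graph is connected. So edge stabilizers have order at most $mck^2$. The same bound holds for $G_t$ if the set removed from its torso is non-empty. Otherwise the torso is a ring. Then the kernel of the action of $G_t$ on the cyclic index set stabilizes a non-empty $Y_i$, and the image is cyclic or dihedral. Now apply Bass-Serre theory.

$3\Rightarrow2$: Let $A$ be a vertex group with normal subgroup $M$ as in condition~3. View $A/M$ as a group of isometries of the circle. Factor out the at most $n!$ rotations whose order divides $n!$. The quotient is again a finite group of isometries of the circle. A subgroup of $A$ of order at most $n$ maps to the trivial group or to the group generated by one reflection. Subdivide the circle invariantly, so that the fixed points of the reflections become vertices. Then $A$ acts on a cycle with stabilizers of order at most $2n\cdot n!$, and every incident edge group fixes a vertex. As in Lemma~\ref{lm:glue}, replace the vertices of the Bass-Serre tree by these cycles, and attach each edge to vertices fixed by its stabilizer. This yields a connected graph of treewidth $2$ with the required action.

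$2\Rightarrow1$: Let the treewidth be less than $k$, let the stabilizers have order at most $m$, and let $R$ represent the vertex orbits. Join distinct elements $(g,r)$ and $(g',r')$ of $G\times R$ if $gr$ and $g'r'$ are equal or adjacent. This graph is connected, has treewidth less than $mk$, and $G$ acts freely on its vertices. Following Babai \cite{Babai}, choose a connected set meeting every orbit exactly once, and contract its translates. This does not increase the treewidth, and the result is a Cayley graph of $G$.
\end{proof}

\section{Conclusion}

We have determined the cost of making a tree decomposition invariant: the width grows from $k$ to order $k^2$, and rings of width $O(k)$ appear. Neither the degrees nor the number of orbits matter, as long as suborbits are finite. This extends the theorem of Diekert and Wei{\ss} and characterizes the groups with a Cayley graph of finite treewidth.

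Two questions remain open. Our lower bound concerns the bags, and we do not know whether the adhesion in Theorem~\ref{thm:main} can be made linear in $k$ while keeping the other bounds. Also, our constant $c$ is very large, and we have not examined how efficiently the decomposition of a finite graph can be computed.

\begin{thebibliography}{99}
\bibitem{Babai} L.~Babai. Some applications of graph contractions. \emph{J. Graph Theory} 1, 1977.
\bibitem{CHM} J.~Carmesin, M.~Hamann, B.~Miraftab. Canonical trees of tree-decompositions. arXiv:2002.12030.
\bibitem{CLM} J.~Carmesin, F.~Lehner, R.~G.~M\"oller. On tree-decompositions of one-ended graphs. arXiv:1706.08330.
\bibitem{DM} M.~DeVos, B.~Mohar. Small separations in vertex transitive graphs. arXiv:1110.4885.
\bibitem{DW} V.~Diekert, A.~Wei{\ss}. Context-free groups and their structure trees. arXiv:1202.3276.
\bibitem{DW2} V.~Diekert, A.~Wei{\ss}. Context-free groups and Bass-Serre theory. arXiv:1307.8297.
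\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.
\bibitem{Dun} M.~J.~Dunwoody. Accessibility and groups of cohomological dimension one. \emph{Proc. London Math. Soc.} 38, 1979.
\bibitem{DK} M.~J.~Dunwoody, B.~Kr\"on. Vertex cuts. \emph{J. Graph Theory} 80, 2015.
\bibitem{ES} M.~Elberfeld, P.~Schweitzer. Canonizing graphs of bounded tree width in logspace. arXiv:1506.07810.
\bibitem{GSW} M.~Grohe, P.~Schweitzer, D.~Wiebking. Automorphism groups of graphs of bounded Hadwiger number. \emph{Advances in Combinatorics} 2025:9.
\bibitem{Halin} R.~Halin. Lattices of cuts in graphs. \emph{Abh. Math. Sem. Univ. Hamburg} 61, 1991.
\bibitem{HLMR} M.~Hamann, F.~Lehner, B.~Miraftab, T.~R\"uhmann. A Stallings' type theorem for quasi-transitive graphs. arXiv:1812.06312.
\bibitem{KT} I.~K\v{r}\'{\i}\v{z}, R.~Thomas. The Menger-like property of the tree-width of infinite graphs. \emph{J. Combin. Theory Ser. B} 52, 1991.
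\bibitem{KL} D.~Kuske, M.~Lohrey. Logical aspects of Cayley-graphs: the group case. \emph{Ann. Pure Appl. Logic} 131, 2005.
\bibitem{LR} T.~Leighton, S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM} 46, 1999.
\bibitem{LPPS} D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, S.~Saurabh. Fixed-parameter tractable canonization and isomorphism test for graphs of bounded treewidth. arXiv:1404.0818.
\bibitem{MS} D.~E.~Muller, P.~E.~Schupp. Groups, the theory of ends, and context-free languages. \emph{J. Comput. System Sci.} 26, 1983.
\bibitem{RS} N.~Robertson, P.~D.~Seymour. Graph minors XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63, 1995.
\bibitem{Serre} J.-P.~Serre. \emph{Trees}. Springer, 1980.
\end{thebibliography}
\end{document}
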